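\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}
\title[The Aviles--Giga energy in high dimensions]{A sharp scaling law for the Aviles--Giga energy in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth bounded domain $\Omega\subset\R^n$ let $\Lambda(\Omega)$ consist of the $W^{2,2}$ functions that agree to first order on $\partial\Omega$ with the distance $d$ to the boundary, and let $I_\ep(u)=\frac12\int_\Omega\ep^{-1}(1-|\na u|^2)^2+\ep|\na^2u|^2$. In the plane, Jabin, Otto and Perthame showed that $\min_{\Lambda(\Omega)}I_\ep$ stays bounded away from zero unless $\Omega$ is a disc, and Lorent made this quantitative for convex domains.

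We determine the order of the minimal energy for every such domain in all sufficiently high dimensions. It is $\ep$, $\ep|\log\ep|$ or $\ep|\log\ep|^2$, according to the way in which the normals to $\partial\Omega$ meet the cut locus. In every dimension $n\ge2$ we prove that
$$\int_\Omega|\na u-\na d|^2\le C\,\frac{I_\ep(u)}{\ep|\log\ep|^2}\qquad\text{for all }u\in\Lambda(\Omega).$$
In high dimensions $\ep|\log\ep|^2$ is the exact energy level at which compactness is lost.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and inward unit normal $\nu$. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. We study the functional
$$I_\ep(u)=\frac12\int_\Omega\ep^{-1}\left(1-|\na u|^2\right)^2+\ep|\na^2u|^2\,dx$$
on the class $\Lambda(\Omega)=\{u\in W^{2,2}(\Omega):u=0,\ \na u=\nu\text{ on }\partial\Omega\}$. It was proposed by Aviles, Giga \cite{AG} in connection with smectic liquid crystals, and by Ortiz, Gioia \cite{OG} as a model of blistering. The picture behind their work is that minimisers converge to a solution of $|\na u|=1$, and that the energy concentrates on walls across which $\na u$ jumps.

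For $n=2$ much of this picture has been confirmed. Jin, Kohn \cite{JK} found the sharp lower bound for a wall. Compactness is due to Ambrosio, De Lellis, Mantegazza \cite{ADM} and DeSimone, Kohn, M\"uller, Otto \cite{DKMO}, and the upper bound for $BV$ gradients to Conti, De Lellis \cite{CD} and Poliakovsky \cite{Po}. Tan, Wang, Wu \cite{TWW} recently proved that entropy productions concentrate on the jump set. Jabin, Otto, Perthame \cite{JOP} showed that the minimal energy can tend to zero only if $\Omega$ is a disc. Lorent \cite{Lo} proved a quantitative version for convex domains: small energy forces $\Omega$ to be close to a disc and $\na u$ to be close to $\na d$. This was sharpened and extended by Lamy, Marconi \cite{LM}.

These arguments use entropies and are two dimensional. De Lellis \cite{DL} showed that the one dimensional ansatz for walls fails when $n\ge3$. We know of no published result that gives the order of the minimal energy of a general domain in any dimension $n\ge3$. In this paper we find this order in all high dimensions, and we prove a counterpart of Lorent's estimate in every dimension.

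Let $\kappa_1\ge\dots\ge\kappa_{n-1}$ be the principal curvatures of $\partial\Omega$, positive for a ball. For $y\in\partial\Omega$ let $t_c(y)=\sup\{t>0:d(y+t\nu(y))=t\}$ be the distance to the cut locus along the normal. Always $t_c\kappa_1\le1$, with equality when the cut point is a focal point. We say that $\Omega$ is of
\begin{itemize}
\item \emph{type $2$} if $t_c\kappa_1<1$ somewhere;
\item \emph{type $1$} if $t_c\kappa_1\equiv1$ and $\kappa_1$ is a simple principal curvature somewhere;
\item \emph{type $0$} if $t_c\kappa_1\equiv1$ and $\kappa_1\equiv\kappa_2$.
\end{itemize}
Every domain has exactly one type. An ellipsoid is of type $2$, $1$ or $0$ according as its shortest semi-axis has multiplicity one, two, or at least three. Throughout, $L=\log(1/\ep)$ and $\ep\in(0,\ep_0(\Omega))$.

\begin{theorem}\label{T1}
There is an integer $n_0$ with the following property. If $n\ge n_0$ and $\Omega\subset\R^n$ is of type $j$, then there are $c,C>0$ depending on $\Omega$ such that
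$$c\,\ep L^{j}\le\min_{\Lambda(\Omega)}I_\ep\le C\,\ep L^{j}.$$
The lower bound holds for all $n\ge2$, and so does the upper bound when $j\le1$.
\end{theorem}

\begin{theorem}\label{T2}
For every $n\ge2$ there is $C=C(\Omega)$ such that
$$\int_\Omega|\na u-\na d|^2dx\le C\,\frac{I_\ep(u)}{\ep L^2}\qquad\text{for all }u\in\Lambda(\Omega).$$
\end{theorem}

The main work is the upper bound for type $2$. It follows from the next theorem, which also shows that the level $\ep L^2$ in Theorem \ref{T2} cannot be raised in high dimensions.

\begin{theorem}\label{T3}
Let $n\ge n_0$ and let $w\in C_c^\infty(\Omega)$ with $|\na w|<1$. For every sufficiently small $t_0>0$ there are $u_\ep\in\Lambda(\Omega)$ and $C=C(\Omega,w,t_0)$ such that $I_\ep(u_\ep)\le C\ep L^2$ and $u_\ep\to w+\min\{d,t_0\}$ uniformly.
\end{theorem}

\begin{corollary}\label{C1}
Let $n\ge2$ and let $\Omega$ be of type $j\le1$. Every minimiser $u$ of $I_\ep$ over $\Lambda(\Omega)$ satisfies $\|u-d\|_{W^{1,2}(\Omega)}^2\le CL^{j-2}$.
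\end{corollary}

\begin{corollary}\label{C2}
Let $n\ge n_0$.
\begin{enumerate}
\item If $u_\ep\in\Lambda(\Omega)$ and $I_\ep(u_\ep)=o(\ep L^2)$, then $u_\ep\to d$ in $W^{1,2}(\Omega)$.
\item There are $u_\ep\in\Lambda(\Omega)$ with $I_\ep(u_\ep)=O(\ep L^2)$ such that $\na u_\ep$ converges in $L^1$ along no sequence $\ep\to0$.
\item If $M_\ep\to\infty$, every $1$-Lipschitz function on $\overline\Omega$ that vanishes on $\partial\Omega$ is a uniform limit of $u_\ep\in\Lambda(\Omega)$ with $I_\ep(u_\ep)\le M_\ep\ep L^2$ for small $\ep$.
\end{enumerate}
\end{corollary}

The value of $n_0$ given by the proof is very large, and we have not tried to reduce it. Some restriction is necessary, since the upper bound for type $2$ is false in the plane. We do not determine the minimal energy of type $2$ domains for $3\le n<n_0$.

\medskip\noindent\textbf{Plan of paper.} Section \ref{S2} outlines the arguments. Theorem \ref{T2} is proved in Section \ref{S3} and Theorem \ref{T3} in Section \ref{S4}. Theorem \ref{T1} and the corollaries are deduced in Section \ref{S5}.

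\subsection{Background}
Several results in higher dimensions concern special configurations. Bochard, Ignat \cite{BI} characterised vortices by a kinetic equation. Ignat, Nahon, Nguyen \cite{INN} proved that the minimiser on a ball is radial for $n\ge4$. Novack, Yan \cite{NY} obtained a lower bound for three dimensional smectics, and compactness under additional hypotheses.

Our construction is inspired by an idea from physics: a smectic can avoid a wall by filling it with focal conic domains based on a packing of discs. See Bidaux et al.\ \cite{Bid} and Kl\'eman, Lavrentovich \cite{KL}, and see \cite{ACMK} for the Lorentzian view of these domains that underlies Lemma \ref{Lray}. We use many packings at once, in orthogonal subspaces.

The logarithm in Theorem \ref{T2} has the same origin as in the estimates of Crippa, De Lellis \cite{CrD} for flows of Sobolev vector fields. The matching construction, in which a length scale changes exponentially along the flow, has an analogue in optimal mixing \cite{ACM}. We also use the double convolution of Lasry, Lions \cite{LL} with a different kernel (see \cite{Be} for its use with subsolutions), padded random partitions \cite{GKL}, and the regularity of a $1$-Lipschitz function in the interior of a ray \cite{EG}.

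\subsection{Notation}
The constants $c,C$ never depend on $\ep$. We write $v_s=v*\rho_s$, where $\rho_s$ is a standard radial mollifier supported in $B_s$. We fix $t_0\in(0,1)$ so small that $d$ is smooth on $\{|d|<4t_0\}$ and $t_0|\kappa_i|\le\frac12$. The \emph{normal map} $(y,t)\mapsto y+t\nu(y)$ has Jacobian $J(y,t)=\prod_i(1-t\kappa_i(y))$. We use the standard facts that $t_c$ is continuous, that the normal map is injective on $\{-t_0\le t<t_c(y)\}$, and that the image of this set contains almost all of $\Omega$; see \cite{CM}.

\section{Sketch of the proof}\label{S2}

\subsection{Sketch of the proof of Theorem \ref{T2}}
Along a normal line, $\na u-\nu$ satisfies a linear differential equation with coefficient $\na^2u$. After mollification its initial value and its source term are bounded by a power of $\ep$. Hence $\na u$ can leave $\nu$ only if the integral of $|\na^2u|$ along the line is of order $L$. This costs $\ep L^2$.

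\subsection{Sketch of the proof of Theorem \ref{T3}}
A \emph{ray} of a $1$-Lipschitz function is a segment on which it has slope one. If $x$ is the midpoint of a ray of length $\ell(x)$, mollification gives energy density $O(\ep\ell(x)^{-2})$. So we want a function whose rays typically have length at least $c/L$.

We start from a function $v$ with $|\na v|<1$ and replace it by
$$u(x)=\inf_{y\in Z}\{v(y)+|x-y|\}.$$
The set $Z$ is locally close to a product $S\times\dots\times S\times\R^{n-kN}$, where $S\subset\R^k$ is the complement of a packing of balls. For an exact product and affine $v$, rays begin on $Z$ and end over the centres of the balls. The second set has codimension $k$, and the first has large codimension when the number $N$ of factors is large. Lemma \ref{Lray} shows that this survives perturbation outside a small exceptional set.

The boundary condition requires $1-|\na v|^2$ to fall from order one to a power of $\ep$ near $\partial\Omega$. This takes about $L$ layers, each of thickness $1/L$, and the ray length is comparable to this thickness. Consecutive layers use different factors, so one pattern is always fully present while another is switched on or off.

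The exceptional set is treated by repeating the construction. Lemma \ref{Lreg} turns any $1$-Lipschitz function into a new admissible $v$, while hardly changing it on the rays already built. Each repetition shortens the new rays by a factor of order $L^{15}$ and reduces the exceptional set by a factor of order $L^{k}$. For large $k$ the total cost of the repetitions is negligible.

\section{Proof of Theorem \ref{T2}}\label{S3}

Extend $u\in\Lambda(\Omega)$ by $d$ outside $\Omega$. The traces match, so the extension is in $W^{2,2}(\{d>-2t_0\})$. Put
$$E=\int_{\{d>-2t_0\}}|\na^2u|^2+\ep^{-2}(1-|\na u|^2)^2\,dx.$$
Since $\nu$ is not constant, the Poincar\'e and trace inequalities give $I_\ep(u)\ge c\ep$. Hence
\begin{equation}\label{eE}
c\le E\le C\ep^{-1}I_\ep(u).
\end{equation}

\begin{lemma}\label{Lline}
Suppose $E\le L^2$. Let $s=\ep^{1/n}$ and $m=\na u_s$. Then $|m|^2\le1+C\ep^{1/2}L$ on $\{d\ge-t_0\}$.

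Let $Y\subset\partial\Omega$, and let $t_1>0$ be a continuous function on $Y$. Suppose the normal map is injective on $\{y\in Y,\ -t_0<t<t_1(y)\}$, with $J>0$ there and with image in $\{d>-t_0\}$. Then there are $A,B\ge0$ on $Y$ with $\int_YA\le E$ and $\int_YB\le CsL^2$ such that, for $0\le t<t_1(y)$,
\begin{equation}\label{eline}
|m(y+t\nu)-\nu|\le C\Big(s+\frac{B(y)}{J(y,t)}\Big)\exp\Big[\Big(A(y)\int_{-t_0}^t\frac{dt'}{J(y,t')}\Big)^{1/2}\Big].
\end{equation}
\end{lemma}

\begin{proof}
We have $|m|^2=(|\na u|^2)_s-V$, where $V(x)=\int\rho_s(x-z)|\na u(z)-m(x)|^2dz$. Since $\|1-|\na u|^2\|_{L^2}\le\ep L$, the bound on $|m|^2$ follows. Also
$$\na V(x)=\int\na\rho_s(x-z)|\na u(z)-m(x)|^2dz,$$
so Poincar\'e's inequality gives $|\na V(x)|\le Cs^{1-n}\int_{B_s(x)}|\na^2u|^2$. As $\ep\le s^2$,
$$\int_{\{d>-t_0\}}\big|\na|m|^2\big|\le Cs^{-1}\ep L+CsE\le CsL^2.$$
Define $A(y)=\int_{-t_0}^{t_1}|\na m|^2J\,dt$ and $B(y)=\int_{-t_0}^{t_1}|\na|m|^2|J\,dt$, integrating along the normal at $y$. These functions satisfy the stated bounds.

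Let $h(t)=m(y+t\nu)-\nu$. Since $\na m$ is symmetric,
$$h'=(\na m)\nu=\tfrac12\na|m|^2-(\na m)h,\qquad|h(-t_0)|\le Cs.$$
Considering each factor of $J$ according to the sign of $\kappa_i$, we see that
\begin{equation}\label{eJ}
J(y,t')\ge cJ(y,t)\qquad\text{for }-t_0\le t'\le t.
\end{equation}
Gronwall's lemma and the Cauchy--Schwarz inequality now give (\ref{eline}).
\end{proof}

\noindent\emph{Proof of Theorem \ref{T2} completed.}
If $E>L^2$, then $\int_\Omega|\na u-\na d|^2\le C+C\ep^2E\le CE/L^2$. So assume $E\le L^2$, and apply Lemma \ref{Lline} with $Y=\partial\Omega$ and $t_1=t_c$. Call $y+t\nu\in\Omega$ good if
$$J(y,t)\ge\frac{A(y)}{\theta L^2}+\frac{B(y)}{s^{1/2}}.$$
If the constant $\theta$ is small, (\ref{eJ}) bounds the exponential in (\ref{eline}) by $s^{-1/4}$ at good points. So $|m-\na d|\le Cs^{1/4}$ there. The remaining points have measure at most
$$\int_{\partial\Omega}t_c\Big(\frac{A}{\theta L^2}+\frac{B}{s^{1/2}}\Big)\le C\frac E{L^2}+Cs^{1/2}L^2,$$
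and $m$ is bounded. Finally $\int_\Omega|m-\na u|^2\le Cs^2L^2$. Since $s^{1/2}L^4\le C$, the theorem follows from (\ref{eE}). \qed

\section{Proof of Theorem \ref{T3}}\label{S4}

Let $v$ be $1$-Lipschitz on $\R^n$. The \emph{lag} of $v$ on an oriented segment $[x,x']$ is $|x'-x|-(v(x')-v(x))$. It is nonnegative and additive, so it does not increase on passing to a subsegment. Let $e_v(x,\ell)$ be the least lag on the segments $[x-\ell\xi,x+\ell\xi]$ with $|\xi|=1$, and put
$$\ell_v(x)=\max\{\ell\le1:e_v(x,\ell)\le\ep^2\}.$$
We will use the elementary inequality
\begin{equation}\label{eelem}
|\ell\xi+\zeta|\le\ell+\xi\cdot\zeta+\frac{|\zeta|^2}{2\ell}\qquad(|\xi|=1,\ \ell>0).
\end{equation}

\begin{lemma}\label{Lmoll}
Let $n\ge2$. Let $v$ be $1$-Lipschitz with $|v-d|\le\ep^2$ on $\{|d|\le3\ep\}$. There is $u\in\Lambda(\Omega)$ with $|u-v|\le C\ep$ and
$$I_\ep(u)\le C\ep\int_\Omega\max\{\ell_v,\ep\}^{-2}dx.$$
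\end{lemma}

\begin{proof}
Everywhere $|\na v_\ep|\le1$ and $|\na^2v_\ep|\le C/\ep$. Suppose $\ell=\ell_v(x)\ge\ep$, and let $\xi$ be the corresponding direction. Comparing $v(x+\zeta)$ with $v(x\pm\ell\xi)$ and using (\ref{eelem}), we get $|v(x+\zeta)-v(x)-\xi\cdot\zeta|\le2\ep^2/\ell$ for $|\zeta|\le\ep$. Hence $|\na v_\ep(x)-\xi|\le C\ep/\ell$ and $|\na^2v_\ep(x)|\le C/\ell$. This is the required bound on the energy density of $v_\ep$.

On $\{0\le d\le2\ep\}$ we have $|\na^i(v_\ep-d)|\le C\ep^{2-i}$ for $i=0,1,2$. Take $u=v_\ep+\chi(d/\ep)(d-v_\ep)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.
\end{proof}

\subsection{Packings and rays}
Fix $k=700$.

\begin{lemma}\label{Lpack}
There are $\gamma\in(0,1]$ and a $\mathbb Z^k$-periodic family $\mathcal B$ of disjoint open balls in $\R^k$, of radii at most $\frac14$, such that the complement $S$ of their union satisfies
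$$|\{z\in[0,1]^k:\dist(z,S)<\sigma\}|\le C\sigma^\gamma\qquad(0<\sigma\le1).$$
\end{lemma}

\begin{proof}
On the torus, for $j=2,3,\dots$ in turn, add a maximal family of balls of radius $2^{-j}$ disjoint from each other and from the earlier balls. By maximality every ball $B_{2^{-j}}(z)$ meets a chosen ball of radius at least $2^{-j}$. So $B_{3\cdot2^{-j}}(z)$ contains a ball of radius $2^{-j}$ that misses $S$. Hence, for a large integer $l$, every $l$-adic cube contains a cube of the next generation that misses $S$. At most $(l^k-1)^j$ cubes of generation $j$ meet $S$, which gives the estimate with $l^{-\gamma}=1-l^{-k}$.
\end{proof}

Let $N\ge2k/\gamma$ be an even integer and let $n_0=(k+1)N$. For the rest of this section $n\ge n_0$, and $V_1,\dots,V_N$ are fixed mutually orthogonal subspaces of $\R^n$ of dimension $k+1$. Given a small $\tau>0$, an affine map $\varphi:\R^n\to\R^k$ and a continuous function $\chi$ with values in $[0,1]$, define the open set
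$$\mathcal T(\varphi,\chi)=\bigcup_{B_R(z)\in\mathcal B,\ R\ge\tau}\left\{y:|\varphi(y)-z|^2<\chi(y)(R-\tau^2)^2\right\}.$$

Let $v$ be $1$-Lipschitz on $\R^n$, let $x$ be a point where $p=\na v(x)$ exists and $|p|<1$, and let $T>0$. Set
$$\delta=1-|p|^2,\qquad g(\xi)=|\xi|^2-(p\cdot\xi)^2,\qquad\|\xi\|^2=\frac{g(\xi)}{T^2\delta},\qquad\xi_0=\frac{p\cdot\xi}T.$$
Note that $|\xi_0|\le|\xi|/T\le\|\xi\|$. The \emph{cell} of $x$ is $Q=\{y:\|y-x\|\le C_1\}$. It is an ellipsoid with semi-axes $C_1T$ along $p$ and $C_1T\sqrt\delta$ across $p$. A smooth function $f$ on $Q$ is \emph{mild} if throughout $Q$, for all $\xi,\zeta$,
$$|\na f\cdot\xi|\le\eta|\xi_0|+\tau^3\|\xi\|,\qquad|\na^2f(\xi,\zeta)|\le\eta|\xi_0||\zeta_0|+\tau^3\|\xi\|\|\zeta\|.$$
The constants $C_1$ and $\eta$ depend only on $n$ and are fixed in the next proof. It is important that $\eta$ does not have to tend to zero with $\tau$.

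\begin{lemma}\label{Lray}
Let $\tau\le\tau_0(n)$, let $Z\subset\R^n$ be closed, and let $u=\inf_{y\in Z}\{v(y)+|\cdot-y|\}$. Assume the following.
\begin{itemize}
\item[(H1)] The function $f(y)=\big(v(y)-v(x)-p\cdot(y-x)\big)/(T\delta)$ is mild.
\item[(H2)] $Z\cap Q=Q\setminus\bigcup_{i=1}^N\mathcal T(\varphi_i,\chi_i)$, where each $\chi_i$ is mild and $\varphi_i(y)=\varphi_i(x)+P_i(y-x)/r_i$. Here $P_i$ has $k$ orthonormal rows lying in $V_i$, $|P_ip|\le\tau^3\sqrt\delta$, and $\frac1{10}\le r_i/(T\sqrt\delta)\le10$.
\end{itemize}
Then $0\le u(x)-v(x)\le C_0T\delta$. Suppose in addition that, for some $\sigma\in[\tau,1]$,
\begin{itemize}
\item[(i)] $|\varphi_i(x)-z|\ge\sigma R$ for every $i$ and every $B_R(z)\in\mathcal B$;
\item[(ii)] for at least one $i$ we have $\chi_i\equiv1$ on $Q$ and $\dist(\varphi_i(x),S)\ge\sigma$.
\end{itemize}
Then $e_u(x,c\sigma^3T)=0$. All constants depend only on $n$.
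\end{lemma}

\begin{proof}
Once $C_1$ is fixed, we take $\eta$ and $\tau_0$ so small that $|f|\le1$ on $Q$.

\step1 We bound $u(x)$. Clearly $u\ge v$. Let $e$ be a unit vector with $p=|p|e$. Since $S$ is periodic and the $V_i$ are orthogonal, there is $\zeta$ with $|\zeta|\le CT\sqrt\delta$ such that $y=x-Te+\zeta$ satisfies $\varphi_i(y)\in S$ for all $i$. For a constant $C_0=C_0(n)$ we have $\|y-x\|\le C_0$ and
$$(1-|p|)(T+|\zeta|)+\frac{|\zeta|^2}{2T}+T\delta\le C_0T\delta.$$
Fix $C_1=4(C_0+1)$. Then $y\in Z\cap Q$, and by (\ref{eelem}) the left side above is at least $v(y)+|x-y|-v(x)$. Thus $U:=u(x)=v(x)+T\delta H$ with $0\le H\le C_0$.

\step2 We locate the minimising point. Define
$$q(y)=\frac{|x-y|^2-(U-v(y))^2}{T^2\delta}.$$
Since $v(x)\le U\le v(y)+|x-y|$ for $y\in Z$, we have $q\ge0$ on $Z$. For $y=x+\xi\in Q$,
\begin{equation}\label{eq}
q(y)=\|\xi\|^2+2\xi_0(H-f(y))-\delta(H-f(y))^2.
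\end{equation}
Hence $q\ge1$ on $\partial Q$, so $v(y)+|x-y|>U$ on $\partial Q$. The function $v(y)+|x-y|$ is nondecreasing along half-lines from $x$. Therefore the infimum defining $U$ is attained at a point $y^0\in Z$ in the interior of $Q$, and $q(y^0)=0$.

\step3 We introduce a convex Lagrangian. Let $P$ be the matrix formed by all the rows of the $P_i$. For $\zeta\in\R^n$ write $\zeta^i=P_i\zeta/(T\sqrt\delta)$ and $\zeta'=\zeta-P^TP\zeta$. The form $g'(\zeta)=|P\zeta|^2+g(\zeta')$ dominates both $|P\zeta|^2$ and $\delta|\zeta|^2$. Hence
$$|g(\zeta)-g'(\zeta)|=|(p\cdot\zeta)^2-(p\cdot\zeta')^2|\le2|\zeta||Pp||P\zeta|\le C\tau^3g'(\zeta).$$
It follows that
\begin{equation}\label{esplit}
\|\zeta\|^2=(1+O(\tau^3))\Big(\sum_i|\zeta^i|^2+\|\zeta'\|^2\Big),\qquad|\zeta_0|\le\|\zeta'\|+C\tau^3\|\zeta\|.
\end{equation}

Let $I$ be the set of those $i$ for which $\varphi_i(x)$ lies in a ball $B_{R_i}(z_i)\in\mathcal B$ with $R_i\ge\tau$. For $i\in I$ put
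$$G_i(y)=\frac{r_i^2}{T^2\delta}\left(\chi_i(y)(R_i-\tau^2)^2-|\varphi_i(y)-z_i|^2\right),$$
so that $G_i\le0$ on $Z\cap Q$. For $y\in Q$ and $\mu\in[0,1-\frac\sigma2]^I$ let
$$\mathcal L(y,\mu)=q(y)+\sum_{i\in I}\mu_iG_i(y).$$
By (\ref{eq}), the mildness of $f$ and $\chi_i$, and (\ref{esplit}),
\begin{equation}\label{econv}
\tfrac12\na_y^2\mathcal L(\zeta,\zeta)\ge\|\zeta\|^2-\sum_{i\in I}\mu_i|\zeta^i|^2-C\eta\zeta_0^2-C\tau^3\|\zeta\|^2\ge\frac\sigma4\|\zeta\|^2.
\end{equation}
In the last inequality we fix $\eta$ small enough for the term $C\eta\zeta_0^2$ to be absorbed by $\frac12\|\zeta'\|^2$, up to an error $C\tau^3\|\zeta\|^2$, and we use $\sigma\ge\tau$.

\step4 We show that
\begin{equation}\label{egrowth}
q(y)\ge c\sigma\|y-y^0\|^2\qquad\text{for }y\in(Z\cap Q)\cup\partial Q.
\end{equation}
The function $\mathcal L$ is convex in $y$ and affine in $\mu$, and both range over compact convex sets. So it has a saddle point $(y^*,\mu)$, at which $y^*$ minimises and $\mu$ maximises. Then
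$$q(y^*)=\mathcal L(y^*,0)\le\mathcal L(y^*,\mu)\le\mathcal L(y^0,\mu)\le0.$$
Thus $y^*\notin\partial Q$ and $\na_y\mathcal L(y^*,\mu)=0$. Differentiate in a direction $\zeta$ in the row space of $P_i$. For such $\zeta$ we have $|\zeta_0|\le\tau^3|\zeta^i|$ and $\|\zeta\|\le|\zeta^i|$, and $\varphi_j$ is constant in this direction for $j\ne i$. We obtain
\begin{equation}\label{ekkt}
\varphi_i(y^*)-\varphi_i(x)=\mu_i(\varphi_i(y^*)-z_i)+O(\tau^3),
\end{equation}
where the term with $\mu_i$ is absent if $i\notin I$.

If $\mu_i>0$, then $G_i(y^*)\ge0$ by maximality, so $\varphi_i(y^*)\in B_{R_i}(z_i)$. If $\mu_i=1-\frac\sigma2$, then (i) and (\ref{ekkt}) give $\sigma R_i\le\frac\sigma2R_i+C\tau^3$. This is impossible, because $\sigma R_i\ge\tau^2$. Hence, by maximality again, $G_i(y^*)\le0$ and $\mu_iG_i(y^*)=0$ for all $i\in I$.

We claim that $y^*\in Z$. The constraint coming from $B_{R_i}(z_i)$ holds because $G_i(y^*)\le0$. If $\mu_i>0$, then $\varphi_i(y^*)$ lies in no other ball of $\mathcal B$. If $\mu_i=0$ or $i\notin I$, then $|\varphi_i(y^*)-\varphi_i(x)|\le C\tau^3<\tau^2$. In that case $\varphi_i(y^*)$ lies in none of the other balls of radius at least $\tau$, once they are shrunk by $\tau^2$. This proves the claim.

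Consequently $\mathcal L(y^*,\mu)=q(y^*)=0$. By (\ref{econv}),
$$q(y)\ge\mathcal L(y,\mu)\ge\frac\sigma4\|y-y^*\|^2\qquad\text{on }Z\cap Q.$$
In particular $y^*=y^0$. Since $q\ge1$ on $\partial Q$, (\ref{egrowth}) follows.

\step5 We extend the ray through $x$. For $0<t<1$ put $x_t=x+t(x-y^0)\in Q$ and $U_t=U+t|x-y^0|$. Expanding, and using $U-v(y^0)=|x-y^0|$, we find
$$|x_t-y|^2-(U_t-v(y))^2=(1+t)T^2\delta\,q(y)-t\left(|y-y^0|^2-(v(y)-v(y^0))^2\right).$$
By (H1) the last bracket is at most $CT^2\delta\|y-y^0\|^2$ for $y\in Q$. Take $t=c\sigma$ with $c$ small. Then (\ref{egrowth}) gives $v(y)+|x_t-y|\ge U_t$ on $(Z\cap Q)\cup\partial Q$. By monotonicity along half-lines from $x_t$, the same holds on all of $Z$. So $u(x_t)\ge U_t$, while $u(y^0)\le v(y^0)$. Hence $u$ has zero lag on $[y^0,x_t]$.

It remains to bound the length of $\xi=y^0-x$ from below. For the index in (ii) we have $|\varphi_i(y^0)-\varphi_i(x)|\ge\sigma-\tau^2\ge\frac\sigma2$, so $\|\xi\|\ge c\sigma$. Also
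$$C_0T\delta\ge U-v(x)=|\xi|+p\cdot\xi+T\delta f(y^0)\ge\frac{g(\xi)}{2|\xi|}-T\delta.$$
Therefore $|\xi|\ge cT\|\xi\|^2\ge c\sigma^2T$, and $|x_t-x|\ge c\sigma^3T$.
\end{proof}

\subsection{Regular functions}
For a smooth $v$ with $|\na v|<1$ write
$$\delta(x)=1-|\na v(x)|^2,\qquad g_x(\xi)=|\xi|^2-(\na v(x)\cdot\xi)^2,\qquad|\xi|_x^2=\frac{g_x(\xi)}{\delta(x)}.$$
Thus $|\xi|\le|\xi|_x\le\delta(x)^{-1/2}|\xi|$, and the norm of the previous subsection is $\|\xi\|=|\xi|_x/T$. We call $v$ \emph{$\lambda$-regular} if $|\na^2v(x)(\xi,\xi)|\le\lambda^{-1}g_x(\xi)$ for all $x$ and $\xi$. Then
\begin{equation}\label{ereg}
|\na^2v(x)(\xi,\zeta)|\le\lambda^{-1}\delta(x)|\xi|_x|\zeta|_x.
\end{equation}
It follows that the derivatives of $\log\delta$ and of $\log g_x(\xi)$ in a direction $\zeta$ are at most $2|\zeta|_x/\lambda$ in modulus. So for $|y-x|_x\le c\lambda$ the ratios $\delta(y)/\delta(x)$ and $|\xi|_y/|\xi|_x$ equal $1+O(|y-x|_x/\lambda)$, and
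\begin{equation}\label{eslow}
|(\na v(y)-\na v(x))\cdot\xi|\le C\lambda^{-1}\delta(x)|y-x|_x|\xi|_x.
\end{equation}

\begin{lemma}\label{Lrand}
Let $v$ be $\lambda$-regular on an open set containing the $\lambda$-neighbourhood of a closed set $F$. Let $\tau$ be small, $T\le\tau^9\lambda$ and $1\le i\le N$. There is a random countable family of affine maps $\varphi_\alpha(y)=a_\alpha+P_\alpha(y-x_\alpha)/r_\alpha$ and smooth functions $\chi_\alpha:\R^n\to[0,1]$, where $P_\alpha$ has $k$ orthonormal rows in $V_i$, with the following properties. Let $x\in F$ and $Q'=\{y:|y-x|_x\le3C_1T\}$.
\begin{enumerate}
\item At most one $\chi_\alpha$ is not identically zero on $Q'$. For this $\alpha$ we have $|P_\alpha\na v(x)|\le C\tau^4\sqrt{\delta(x)}$ and $\frac12\le r_\alpha/(T\sqrt{\delta(x)})\le2$. The first and second derivatives of $\chi_\alpha$ on $Q'$ are at most $C\tau^4$ with respect to the norm $|\cdot|_x/T$.
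\item Let $\sigma\in[\tau,1]$. With probability at most $\sigma^k$, this $\alpha$ exists and $|\varphi_\alpha(x)-z|<\sigma R$ for some $B_R(z)\in\mathcal B$. With probability at least $1-C\sigma^\gamma$, it exists, $\chi_\alpha\equiv1$ on $Q'$ and $\dist(\varphi_\alpha(x),S)\ge\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For points $x_\alpha\in F$ let $D_\alpha(y)=|y-x_\alpha|_{x_\alpha}/(\tau^4\lambda)$. Choose a maximal family $x_1,x_2,\dots$ for which the sets $\{D_\alpha<\frac1{10}\}$ are disjoint. The norms at nearby points are comparable. So the sets $\{D_\alpha\le1\}$ cover $F$, and by comparing volumes the sets $\{D_\alpha\le5\}$ have overlap bounded in terms of $n$.

Let $r_\alpha=T\sqrt{\delta(x_\alpha)}$. Choose the rows of $P_\alpha$ in $V_i\cap\na v(x_\alpha)^\perp$, which has dimension at least $k$. Let $a_\alpha\in[0,1]^k$ and $t_\alpha\in[2,3]$ be independent and uniformly distributed. Take a smooth monotone $h$ with $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$, and set
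$$\chi_\alpha=h\Big(\frac{t_\alpha-D_\alpha}\tau\Big)\prod_{\alpha'<\alpha}h\Big(\frac{D_{\alpha'}-t_{\alpha'}}\tau\Big).$$

Only boundedly many indices affect these functions on $Q'$. For those indices, $D_\alpha$ has Lipschitz constant at most $CT/(\tau^4\lambda)\le C\tau^5$ in the norm $|\cdot|_x/T$. This gives the derivative bounds, since $h$ is constant where $D_\alpha$ is near zero. If $\alpha'<\alpha$, then $D_{\alpha'}\le t_{\alpha'}-\tau$ on the support of $\chi_{\alpha'}$, and $D_{\alpha'}\ge t_{\alpha'}+\tau$ on that of $\chi_\alpha$. So $Q'$ cannot meet both. The bound on $P_\alpha\na v(x)$ follows from (\ref{eslow}). This proves (1).

With probability at least $1-C\tau$ we have $|D_\alpha(x)-t_\alpha|\ge3\tau$ for all $\alpha$. Then the first $\alpha$ with $D_\alpha(x)<t_\alpha$ has $\chi_\alpha\equiv1$ on $Q'$. The index in (1) depends only on the variables $t_{\alpha'}$. Conditionally on them, $\varphi_\alpha(x)$ is uniformly distributed modulo $\mathbb Z^k$. So (2) follows from Lemma \ref{Lpack}.
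\end{proof}

\begin{lemma}\label{Lreg}
Let $v$ be $1$-Lipschitz on $\R^n$ with $|v|\le M$. Let $0<\ell\le1$, $K\ge K_0(M)$ and $\lambda=\ell/(4K^2)$. There is a $\lambda$-regular function $\tilde v$ on $\R^n$ with
$$|\tilde v(x)-v(x)|\le e_v(x,\ell)+e^{-K}\qquad\text{for all }x.$$
\end{lemma}

\begin{proof}
Let $\vartheta=\tanh K$ and $a=\ell/K$. For $r>0$ let $\Gamma_r(z)=r\log(2\cosh(|z|/r))$. Then
\begin{equation}\label{eker}
|z|\le\Gamma_r(z)\le|z|+re^{-2|z|/r}.
\end{equation}

\step1 We obtain an upper bound on the Hessian. The function $f_0(x)=\inf_y\{\vartheta v(y)+\Gamma_a(x-y)\}$ is $\vartheta$-Lipschitz. Its exponential $W=e^{f_0/a}$ is an infimum of positive multiples of translates of $\cosh(|x|/a)$. Each of these satisfies $\na^2W\le a^{-2}W\,\mathrm{Id}$, and hence, by comparison along lines,
$$W(x+\xi)+W(x-\xi)\le2\cosh(|\xi|/a)\,W(x).$$
This inequality passes to infima and to mollifications. The inequality $W(x+\xi)\le e^{\vartheta|\xi|/a}W(x)$ also passes to mollifications. Let $f=a\log W_s$ with $s=e^{-2K}$. Then $f$ is smooth, $|f-f_0|\le e^{-2K}$, $|\na f|\le\vartheta$, and
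$$\na^2f\le a^{-1}(\mathrm{Id}-\na f\otimes\na f).$$

\step2 We show that $\tilde v(x)=\max_z\{f(z)-\Gamma_\lambda(z-x)\}$ is $\lambda$-regular. The critical points are the solutions of
$$x=\Phi(z):=z-(\na\Gamma_\lambda)^{-1}(\na f(z)).$$
At such a point let $p=\na f(z)$, $G=\mathrm{Id}-p\otimes p$, $A=\na^2f(z)$ and $B=\na^2\Gamma_\lambda(z-x)$. The matrix $B$ has eigenvalue $(1-|p|^2)/\lambda$ along $p$, and $|p|/(\lambda\,\mathrm{artanh}|p|)$ across $p$. Since $|p|\le\tanh K$,
$$\frac G{2K\lambda}\le B\le\frac G\lambda,\qquad A\le\frac G{4K\lambda}\le\frac B2.$$
So $\na\Phi=\mathrm{Id}-B^{-1}A$ is invertible. Since $\Phi(z)-z$ is bounded, $\Phi$ is a proper local diffeomorphism of $\R^n$, hence a diffeomorphism.

Thus $\tilde v$ is smooth, $\na\tilde v(x)=p$ and $\na^2\tilde v(x)=A(\mathrm{Id}-B^{-1}A)^{-1}$. Relative to $B$, this form has eigenvalues $\mu/(1-\mu)$, where $\mu\le\frac12$ runs through the eigenvalues of $A$ relative to $B$. These numbers lie in $(-1,1]$. Hence $-G/\lambda\le\na^2\tilde v(x)\le G/\lambda$.

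\step3 We estimate the error. Let $e=e_v(x,\ell)$, and let $\xi$ be the corresponding direction. By (\ref{eker}), $f_0\ge\vartheta v$ and $\tilde v\le f$. Testing with $y=x-\ell\xi$ and $z=x+\ell\xi$ gives
\begin{align*}
\tilde v(x)&\le\vartheta v(x-\ell\xi)+\ell+2e^{-2K}\le v(x)+e+C(M+1)e^{-2K},\\
\tilde v(x)&\ge\vartheta v(x+\ell\xi)-\ell-2e^{-2K}\ge v(x)-e-C(M+1)e^{-2K}.\qedhere
\end{align*}
\end{proof}

\subsection{The two constructions}
The first lemma below is the step that will be iterated. The second provides the starting point and accounts for the factor $L^2$.

\begin{lemma}\label{Lstep}
Let $v$ be $1$-Lipschitz on $\R^n$ with $|v|\le M$. Let $0<\ell\le1$, $K\ge K_0(n,M)$, and let $A\subset\R^n$ have finite measure. There is a $1$-Lipschitz function $u$ such that, with $C=C(n)$,
\begin{gather}
|u(x)-v(x)|\le C\left(e_v(x,\ell)+e^{-K}\right)\qquad\text{for all }x,\label{estep1}\\
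\left|\{x\in A:e_u(x,4K^{-15}\ell)>0\}\right|\le CK^{-k}|A|.\label{estep2}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lreg} with $\ell/2$ in place of $\ell$. We get a $\lambda$-regular $\tilde v$ with $\lambda=\ell/(8K^2)$. Let $\tau=1/K$ and $T=\tau^9\lambda$. Apply Lemma \ref{Lrand} to $\tilde v$ with $F=\R^n$, independently for $i=1,\dots,N$. Let $Z$ be the complement of the union of all the resulting sets $\mathcal T(\varphi_\alpha,\chi_\alpha)$, and let $u=\inf_{y\in Z}\{\tilde v(y)+|\cdot-y|\}$.

At every $x$, (H1) holds for $\tilde v$ by (\ref{ereg}), and (H2) holds by Lemma \ref{Lrand}(1). If no $\chi_\alpha$ of the $i$-th family meets the cell, we take $\chi_i=0$ and any admissible $\varphi_i$ with $\varphi_i(x)\in S$.

By Lemma \ref{Lrand}(2) and independence, (i) or (ii) fails at $x$ for $\sigma=\tau$ with probability at most $N\tau^k+(C\tau^\gamma)^N\le CK^{-k}$. Moreover $c\tau^3T\ge4K^{-15}\ell$ for large $K$. By Lemma \ref{Lray} and Fubini's theorem, some realisation satisfies (\ref{estep2}).

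Lemma \ref{Lray} also gives $0\le u-\tilde v\le C_0T\delta$, where $\delta=1-|\na\tilde v|^2$. It remains to bound $T\delta(x)$. Let $e=e_v(x,\ell)$, with direction $\xi$. Then $e_v(\cdot,\ell/2)\le e$ at both $x$ and $x+\lambda\xi$. So the lag of $\tilde v$ on $[x,x+\lambda\xi]$ is at most $3e+2e^{-K}$.

On the other hand, $h(t)=1-\na\tilde v(x+t\xi)\cdot\xi$ satisfies $h(0)\ge\delta(x)/2$ and, by regularity, $|h'|\le2h/\lambda$. So the same lag equals $\int_0^\lambda h\ge\lambda\delta(x)/5$. Since $T\le\lambda$, this proves (\ref{estep1}).
\end{proof}

From now on $w$ is as in Theorem \ref{T3}, and $t_0$ is so small that $w$ is supported in $\{d>4t_0\}$. Fix a smooth $b:\R\to[0,1]$ that equals $1$ on $[-\frac{t_0}2,\frac{t_0}2]$ and is positive exactly on $(-t_0,t_0)$. Let $\psi(t)=\int_0^t\tanh(Kb)$. As $K\to\infty$, $\psi\to\min\{t,t_0\}$ uniformly for $t\ge0$.

\begin{lemma}\label{Ltop}
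For large $K$ there is a $1$-Lipschitz function $u$ on $\R^n$ such that $|u-\psi(d)-w|\le C/K$ everywhere and $|u-d|\le Ce^{-2K}$ on $\{|d|\le\frac{t_0}2\}$. Moreover $\ell_*(x)=\max\{\ell\in[0,1]:e_u(x,\ell)=0\}$ satisfies
\begin{equation}\label{etop}
\int_\Omega\max\{\ell_*,K^{-2}\}^{-2}dx\le CK^2,\qquad|\{x\in\Omega:\ell_*(x)<K^{-2}\}|\le CK^{-35}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\psi(d)+w$ and $\beta=Kb(d)$. Both are smooth on $\R^n$, and $|\na v|<1$. On $\{|d|<4t_0\}$ we have $\na v=\tanh\beta\,\na d$, $\delta=\cosh^{-2}\beta$ and
\begin{equation}\label{ehess}
\na^2v=Kb'(d)\,\delta\,\na d\otimes\na d+\tanh\beta\,\na^2d.
\end{equation}
Put $\tau=K^{-1/20}$ and $T=\eta_1/K$, where $\eta_1$ is a small constant chosen below. In particular we require that $\beta$ differ from $\beta(x)$ by at most $0.05$ on the cell of $x$.

\step1 We define $Z$. For integers $j\ge0$ let $F_j=\{|\beta-j|\le0.95\}$. For $j\ge1$ let $v^j=\tanh(j)\,d$ on $\{|d|<2t_0\}$, and let $v^0=v$ on $\{\beta<2\}$.

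These functions are $\lambda$-regular with $\lambda=cK^{-1/2}$, and their domains contain the $\lambda$-neighbourhoods of the sets $F_j$. For $j\ge1$ this holds because $(\na^2d)\na d=0$. For $j=0$ we use $|b'|\le C\sqrt b$. It shows that $\sqrt\beta$ is $C\sqrt K$-Lipschitz and that $|\na^2v|\le C\sqrt K$ on $\{\beta<2\}$, where also $\delta\ge c$. Note that $T\le\tau^9\lambda$ for large $K$.

Let $\omega:\R\to[0,1]$ be smooth, equal to $1$ on $[-0.6,0.6]$ and supported in $[-0.9,0.9]$. Put $\omega_j=\omega(\beta-j)$. For every pair $i,j$ of equal parity apply Lemma \ref{Lrand} to $v^j$, $F_j$ and $i$, all independently. Let $Z$ be the complement of the union of all the resulting sets $\mathcal T(\varphi_\alpha,\omega_j\chi_\alpha)$, and let $u=\inf_{y\in Z}\{v(y)+|\cdot-y|\}$.

\step2 We verify (H1) and (H2) at a point $x$ with cell $Q$. If $\omega_j\not\equiv0$ on $Q$, then $x\in F_j$. This happens for at most one $j$ of each parity. For such a $j$, the values of $\sqrt\delta$ at $x$ for $v$ and for $v^j$ differ by a factor of at most $3$. If $j\ge1$, the two gradients are parallel and $|\na v^j|\ge\tanh1$. So $Q\subset Q'$, and Lemma \ref{Lrand}(1) gives the conditions on $P_i$ and $r_i$ in (H2). It remains to check that $f$ and the products $\omega_j\chi_\alpha$ are mild.

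Suppose $\beta(x)<0.05$. Then every $\omega_j$ is constant on $Q$. The Hessian of $f$ is at most $C\sqrt K\,T\le CK^{-1/2}$ in the norm $\|\cdot\|$. This suffices, since $\tau^3=K^{-3/20}$.

Suppose $\beta(x)\ge0.05$. Then $p$ is parallel to $\na d(x)$ and $|p|\ge\frac1{25}$. The cell lies within distance $C_1T\sqrt\delta$ of the normal line through $x$, and $\na d$ is constant along that line near $x$. Hence $|\na d-\na d(x)|\le CT\sqrt\delta$ on $Q$, where $\delta=\delta(x)$. Using $(\na^2d)\na d=0$, we get on $Q$
$$|\na d\cdot\xi|\le CT(|\xi_0|+T\|\xi\|),\qquad|\na^2d(\xi,\zeta)|\le CT^2\delta\|\xi\|\|\zeta\|.$$
Each $\omega_j$ is a function of $d$ whose first two derivatives are at most $CK$ and $CK^2$. Together with (\ref{ehess}), this gives
$$|\na^2f(\xi,\zeta)|+|\na^2\omega_j(\xi,\zeta)|\le C\eta_1|\xi_0||\zeta_0|+CT\|\xi\|\|\zeta\|.$$
In the same way $|\na\omega_j\cdot\xi|\le C\eta_1|\xi_0|+CT\|\xi\|$. The same bound holds for $\na f$, by integration from $\na f(x)=0$. The derivatives of $\chi_\alpha$ are $O(\tau^4)$. So $f$ and $\omega_j\chi_\alpha$ are mild if $\eta_1$ is small and $K$ is large.

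\step3 We conclude. Lemma \ref{Lray} gives $0\le u-v\le C_0T\delta$ everywhere. On $\{|d|\le\frac{t_0}2\}$ we have $v=\tanh(K)\,d$ and $\delta\le4e^{-2K}$. This proves the two pointwise bounds.

If $j$ is an integer nearest to $\beta(x)$, then $\omega_j\equiv1$ on $Q$. So each of the $N/2$ indices $i$ with the parity of $j$ satisfies (ii) with probability at least $1-C\sigma^\gamma$, independently of the others. Hence, for $\tau\le\sigma\le1$,
$$\mathbb P\left(\ell_*(x)<c\sigma^3/K\right)\le N\sigma^k+(C\sigma^\gamma)^{N/2}\le C\sigma^k.$$
For large $K$ we have $c\tau^3/K\ge K^{-2}$, and $\tau^k=K^{-35}$. Summing over dyadic $\sigma$,
$$\mathbb E\max\{\ell_*(x),K^{-2}\}^{-2}\le CK^2\Big(1+\sum_\sigma\sigma^{k-6}\Big)+CK^{4-35}\le CK^2.$$
By Fubini's theorem and Markov's inequality, some realisation satisfies both parts of (\ref{etop}).
\end{proof}

\subsection{Proof of Theorem \ref{T3} completed}
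Let $K=3L$ and $\ell_j=K^{-2-15j}$. Let $j_*\ge1$ be the first index with $\ell_{j_*}\le\ep$, so that $j_*\le L/\log K$ for small $\ep$. Let $u^0$ be the function of Lemma \ref{Ltop}, and let $A_0=\{x\in\Omega:\ell_*(x)<\ell_0\}$.

Given $u^j$ and $A_j$ with $j<j_*$, apply Lemma \ref{Lstep} with $v=u^j$, $\ell=\ell_j/4$ and $A=A_j$. Call the result $u^{j+1}$, and put
$$A_{j+1}=\{x\in A_j:e_{u^{j+1}}(x,\ell_{j+1})>0\}.$$
By (\ref{estep1}), $|u^{j+1}-u^j|\le C(\ell_j+e^{-K})$. So the $u^j$ are uniformly bounded, and $v:=u^{j_*}$ satisfies $\sup|v-u^0|\to0$ as $\ep\to0$. By (\ref{etop}) and (\ref{estep2}),
\begin{equation}\label{eA}
|A_j|\le CK^{-35}(CK^{-k})^j.
\end{equation}

We claim that rays survive the later steps, in the following sense:
\begin{equation}\label{esurv}
\ell_j\le\ell\le1,\ \ e_{u^j}(x,\ell)\le e^{-K}\quad\Longrightarrow\quad\ell_v(x)\ge\tfrac\ell2,\ \ |v(x)-u^j(x)|\le\tfrac12\ep^2.
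\end{equation}
Suppose that $u^i$ has lag at most $e$ on a segment. Shorten the segment by $\ell_i/4$ at each end. At every point of the shorter segment $e_{u^i}(\cdot,\ell_i/4)\le e$, so $|u^{i+1}-u^i|\le C(e+e^{-K})$ there by (\ref{estep1}). Hence $u^{i+1}$ has lag at most $C(e+e^{-K})$ on the shorter segment.

We iterate this from $i=j$ to $i=j_*-1$. The total shortening at each end is at most $\ell_j/2$. The final lag, and the total change at $x$, are at most $C^{j_*+1}e^{-K}=\ep^{3-o(1)}$. This proves (\ref{esurv}).

If $|d(x)|\le3\ep$, then $u^0$ has lag at most $Ce^{-2K}$ on the normal segment of half-length $t_0/4$ centred at $x$. So (\ref{esurv}) gives $|v(x)-d(x)|\le\ep^2$, and Lemma \ref{Lmoll} applies to $v$.

Also by (\ref{esurv}), $\ell_v\ge\ell_*/2$ on $\Omega\setminus A_0$, and $\ell_v\ge\ell_j/2$ on $A_{j-1}\setminus A_j$. On $A_{j_*}$ we use $\ep\ge\ell_{j_*}$. By (\ref{etop}) and (\ref{eA}),
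\begin{align*}
\int_\Omega\max\{\ell_v,\ep\}^{-2}dx&\le CK^2+C\sum_{j=1}^{j_*}|A_{j-1}|\,\ell_j^{-2}\\
&\le CK^2+CK^{-1}\sum_{j\ge1}(CK^{30-k})^{j-1}\le CK^2.
\end{align*}
The function $u_\ep$ given by Lemma \ref{Lmoll} therefore satisfies $I_\ep(u_\ep)\le C\ep L^2$. It converges uniformly to $w+\min\{d,t_0\}$. \qed

\section{Proof of Theorem \ref{T1} and the corollaries}\label{S5}

Minimisers exist by the direct method.

\subsection{Upper bounds}
For type $2$ and $n\ge n_0$, apply Theorem \ref{T3} with $w=0$.

Let $\Omega$ be of type $j\le1$, in any dimension. At least $2-j$ of the factors of $J$ equal $1-t/t_c$, so $J\le C(t_c-t)^{2-j}$. Also $\ell_d(y+t\nu)\ge\min\{t_0,t_c-t\}$. Lemma \ref{Lmoll} with $v=d$ gives
$$\min I_\ep\le C\ep\int_{\partial\Omega}\int_0^{t_c}\frac{(t_c-t)^{2-j}}{\max\{t_c-t,\ep\}^2}\,dt\le C\ep L^j.$$

\subsection{Lower bounds}
We use the notation of Section \ref{S3}. By (\ref{eE}) it suffices to prove $E\ge cL^j$, and for $j=0$ this is already contained in (\ref{eE}).

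\smallskip\noindent\emph{Type $2$.} Choose $y_0$ with $t_c\kappa_1<1$. If $t_1$ is slightly larger than $t_c(y_0)$, then $t_1\kappa_1(y_0)<1$, the segment $y_0+(0,t_1]\nu$ lies in $\Omega$, and $d(y_0+t_1\nu)<t_1$. So there is a neighbourhood $Y$ of $y_0$ such that the normal map is injective on $Y\times[-t_0,t_1]$ with $J\ge c$, the segments $y+(0,t_1]\nu$ lie in $\Omega$, and $d(y+t_1\nu)\le t_1-c$ for $y\in Y$.

Suppose $E\le\theta L^2$. Then some $y\in Y$ has $A(y)\le C\theta L^2$ and $B(y)\le CsL^2$. If $\theta$ is a small constant, (\ref{eline}) gives $|m-\nu|=o(1)$ along this whole segment, as $\ep\to0$.

Since $u=d$ outside $\Omega$ and $m$ is bounded, $u_s=o(1)$ on $\partial\Omega$. Hence $u_s(y+t_1\nu)\ge t_1-o(1)$. But $|m|\le1+o(1)$ gives $u_s\le d+o(1)$ in $\Omega$. This is a contradiction for small $\ep$.

\smallskip\noindent\emph{Type $1$.} Let $Y$ be a small neighbourhood of a point at which $\kappa_1$ is simple, chosen as a flow box for the corresponding lines of curvature. We parametrise these lines by arclength $r\in[0,r_0]$. On $Y$ the Jacobian $J$ is comparable to $t_c-t$ for $0\le t<t_c$.

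We first show that $t_c=1/\kappa_1$ is constant along each line of curvature $y(r)$. The curve $z=y+t_c\nu$ satisfies $z'=t_c'\nu$. Fix $r_1$ and let $F(r)=\frac12|y(r)-z(r_1)|^2$. Then $F'=(z-z(r_1))\cdot y'$. At $r_1$ we therefore have $F'=F''=0$ and $F'''=t_c'\kappa_1$. Since $y(r_1)$ is a nearest boundary point to $z(r_1)$, the function $F$ has a minimum at $r_1$. So $t_c'=0$.

We may assume $E\le L$. Apply Lemma \ref{Lline} on $Y$ with $t_1=t_c$, and let
$$Y'=\{y\in Y:A(y)\le C_*L,\ B(y)\le C_*sL^2\}.$$
If the constant $C_*$ is large, a set of lines of measure at least $c$ meets $Y'$ in both the first and the last third of $[0,r_0]$. For $r_0$ small, the normals at two such points differ by at least $c$. For $y\in Y'$ and $0\le t\le t_c-\ep^a$, (\ref{eline}) gives
$$|m(y+t\nu)-\nu|\le CsL^2\ep^{-a}\exp\big(C\sqrt a\,L+C\sqrt L\big).$$
This is $o(1)$ if the constant $a>0$ is small.

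Fix one of the selected lines and such a $t$. The curve $r\mapsto y(r)+t\nu$ has speed $1-t\kappa_1\le CJ$, and $m$ changes by at least $c$ along it. Hence
$$c\le\int_0^{r_0}|\na m|J\,dr\le C(t_c-t)^{1/2}\Big(\int_0^{r_0}|\na m|^2J\,dr\Big)^{1/2}.$$
Squaring, dividing by $t_c-t$, and integrating over $t$ and over the selected lines, we obtain
$$E\ge c\int_{\ep^a}^{\min t_c}\frac{dt}t\ge cL.$$
This completes the proof of Theorem \ref{T1}. \qed

\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}
Corollary \ref{C1} follows from Theorem \ref{T2}, Poincar\'e's inequality and the upper bounds for $j\le1$. Corollary \ref{C2}(1) follows from Theorem \ref{T2} and Poincar\'e's inequality.

For (2), take $w=0$ in Theorem \ref{T3}. Then $|\na u_\ep|\to1$ in $L^2$, whereas the gradient of the limit vanishes on the open set $\{d>t_0\}$. This set is nonempty for small $t_0$, so the convergence of the gradients cannot be strong.

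For (3), let $v$ be $1$-Lipschitz with $v=0$ on $\partial\Omega$. Mollifying $(1-a)\,\mathrm{sign}(v)(|v|-a)_+$ for small $a>0$ shows that $v$ is a uniform limit of functions $w\in C_c^\infty(\Omega)$ with $|\na w|<1$. So it is also a uniform limit of functions $w+\min\{d,t_0\}$ to which Theorem \ref{T3} applies. A diagonal argument completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ACM} G. Alberti, G. Crippa, A. Mazzucato. Exponential self-similar mixing by incompressible flows. J. Amer. Math. Soc. 32 (2019).
\bibitem{ACMK} G. Alexander, B. Chen, E. Matsumoto, R. Kamien. Power of the Poincar\'e group: elucidating the hidden symmetries in focal conic domains. Phys. Rev. Lett. 104 (2010).
\bibitem{ADM} L. Ambrosio, C. De Lellis, C. Mantegazza. Line energies for gradient vector fields in the plane. Calc. Var. Partial Differential Equations 9 (1999).
\bibitem{AG} P. Aviles, Y. Giga. A mathematical problem related to the physical theory of liquid crystal configurations. Proc. Centre Math. Anal. Austral. Nat. Univ. 12 (1987).
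\bibitem{Be} P. Bernard. Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds. Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem{Bid} R. Bidaux, N. Boccara, G. Sarma, L. de Seze, P.-G. de Gennes, O. Parodi. Statistical properties of focal conic textures in smectic liquid crystals. J. Physique 34 (1973).
\bibitem{BI} P. Bochard, R. Ignat. Kinetic formulation of vortex vector fields. arXiv:1602.02961.
\bibitem{CD} S. Conti, C. De Lellis. Sharp upper bounds for a variational problem with singular perturbation. Math. Ann. 338 (2007).
\bibitem{CM} G. Crasta, A. Malusa. The distance function from the boundary in a Minkowski space. Trans. Amer. Math. Soc. 359 (2007).
\bibitem{CrD} G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. J. Reine Angew. Math. 616 (2008).
\bibitem{DL} C. De Lellis. An example in the gradient theory of phase transitions. ESAIM Control Optim. Calc. Var. 7 (2002).
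\bibitem{DKMO} A. DeSimone, R. Kohn, S. M\"uller, F. Otto. A compactness result in the gradient theory of phase transitions. Proc. Roy. Soc. Edinburgh Sect. A 131 (2001).
\bibitem{EG} L. C. Evans, W. Gangbo. Differential equations methods for the Monge--Kantorovich mass transfer problem. Mem. Amer. Math. Soc. 137 (1999).
\bibitem{GKL} A. Gupta, R. Krauthgamer, J. Lee. Bounded geometries, fractals, and low-distortion embeddings. Proc. 44th FOCS (2003).
\bibitem{INN} R. Ignat, M. Nahon, L. Nguyen. Minimality of vortex solutions to Ginzburg--Landau type systems for gradient fields in the unit ball in dimension $N\ge4$. arXiv:2310.11384.
\bibitem{JOP} P.-E. Jabin, F. Otto, B. Perthame. Line-energy Ginzburg--Landau models: zero-energy states. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002).
\bibitem{JK} W. Jin, R. Kohn. Singular perturbation and the energy of folds. J. Nonlinear Sci. 10 (2000).
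\bibitem{KL} M. Kl\'eman, O. Lavrentovich. Grain boundaries and the law of corresponding cones in smectics. Eur. Phys. J. E 2 (2000).
\bibitem{LM} X. Lamy, E. Marconi. Stability of the vortex in micromagnetics and related models. arXiv:2209.09662.
\bibitem{LL} J.-M. Lasry, P.-L. Lions. A remark on regularization in Hilbert spaces. Israel J. Math. 55 (1986).
\bibitem{Lo} A. Lorent. A quantitative characterisation of functions with low Aviles Giga energy on convex domains. arXiv:0902.0154.
\bibitem{NY} M. Novack, X. Yan. Nonlinear approximation of 3D smectic liquid crystals: sharp lower bound and compactness. arXiv:2106.05195.
\bibitem{OG} M. Ortiz, G. Gioia. The morphology and folding patterns of buckling-driven thin-film blisters. J. Mech. Phys. Solids 42 (1994).
\bibitem{Po} A. Poliakovsky. Upper bounds for singular perturbation problems involving gradient fields. J. Eur. Math. Soc. 9 (2007).
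\bibitem{TWW} Z. Tan, Y. Wang, Y. Wu. Concentration of entropy productions for the planar eikonal equation. arXiv:2612.40268.
\end{thebibliography}
\end{document}
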